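\documentclass[a4paper,11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\fe}{\mathfrak{e}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Div}{div}

\title{Scattering at and above the ground state energy for a nonlinear
Schr\"odinger equation with critical growth}
\author{Claude}
\date{Autonomous unpublished manuscript}

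\begin{document}
\maketitle

\begin{abstract}
We consider the focusing energy-critical nonlinear Schr\"odinger equation
with a focusing intercritical perturbation. Akahori, Ibrahim, Kikuchi and
Nawa proved scattering strictly below the ground state action in dimensions
$d\ge5$. For $d\ge3$, we prove a scattering theorem slightly above the ground
state energy, and we classify the solutions with positive virial exactly at
that energy. We assume no symmetry of the solution, no restriction on the
frequency, and neither uniqueness nor nondegeneracy of ground states. For
radial solutions we also treat the side of negative virial.
\end{abstract}

\section{Introduction}
The subject of this paper is the equation
\begin{equation}\tag{NLS}\label{NLS}
i\partial_t\psi+\Delta\psi+g(\psi)=0,\qquad g(z):=f(z)+|z|^{2^*-2}z,
\end{equation}
for a complex-valued function $\psi$ on $\R^d\times\R$, where $d\ge3$ and
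$2^*:=2+\frac4{d-2}$. The perturbation $f$ is described in \eqref{F1} and
\eqref{F2} below. With $F(s):=\int_0^sf$ and $G(s):=\int_0^sg$, the conserved
mass and Hamiltonian are
\[
\cM(u):=\|u\|_2^2,\qquad \cH(u):=\frac12\|\nabla u\|_2^2-\int G(|u|).
\]
Dropping $f$ gives
\begin{equation}\tag{${\rm NLS}_0$}\label{NLS0}
i\partial_t\psi+\Delta\psi+|\psi|^{2^*-2}\psi=0,
\end{equation}
with Hamiltonian $\cH_0$. Its static solution
$W=(1+\frac{|x|^2}{d(d-2)})^{-\frac{d-2}2}$ has energy
$e_*:=\frac1d\sigma^{d/2}$, where $\sigma$ is the best constant in
$\sigma\|u\|_{2^*}^2\le\|\nabla u\|_2^2$.

Let $T_\lambda u:=\lambda^{d/2}u(\lambda\,\cdot)$, let
$\cK(u):=\frac{d}{d\lambda}\cH(T_\lambda u)|_{\lambda=1}$ be the virial
functional, and for $\omega>0$ put
\[
\mathcal S_\omega:=\cH+\tfrac\omega2\cM,\quad
m_\omega:=\inf\{\mathcal S_\omega(u): u\ne0,\ \cK(u)=0\},\quad
A_{\omega,+}:=\{\mathcal S_\omega<m_\omega,\ \cK>0\}.
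\]
Akahori, Ibrahim, Kikuchi and Nawa \cite{AIKN1} showed that $m_\omega$ is
attained for $d\ge4$, and that solutions with data in $A_{\omega,+}$ scatter
for $d\ge5$. The latter restriction came from the theory of \eqref{NLS0}
\cite{KM,KV1}, which has since been completed by Dodson \cite{D} for $d=4$
and by Su and Zhao \cite{SZ} for $d=3$ (see also \cite{CH}).

Less is known once the threshold is reached. In \cite{AIKN2}, the trichotomy
of Nakanishi and Schlag \cite{NS} (scattering, trapping or blowup) is
established slightly above $m_\omega$ for radial solutions, small $\omega$ and
$f(z)=|z|^{p-1}z$, where $p\ge3$ if $d=3$ and $p>1+\frac4{d-1}$ if $d\ge4$.
Hamano, Kikuchi and Watanabe \cite{HKW} study threshold solutions for $d=3$,
$f(z)=|z|^2z$ and small $\omega$. At such frequencies the ground state is
unique and nondegenerate, as it is in the threshold theory for a single power
\cite{DuM,DR1,CFR,CW,MMYZZ}. We know of no such information for a general $f$.

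We have two aims. One is to prove scattering above the threshold without
radial symmetry. The other is to classify the threshold solutions. In both, we
do without uniqueness and nondegeneracy of ground states, and this removes the
restrictions on the frequency and on the form of $f$.

Our assumptions are as follows; here $2_*:=2+\frac4d$. The function
$f\not\equiv0$ is $C^1$ on $\mathbb C\simeq\R^2$, is real on $\R$, and
satisfies $f(e^{i\theta}z)=e^{i\theta}f(z)$. Moreover,
\begin{gather}
\tag{F1}\label{F1}
|Df(z)|\lesssim|z|^{p_1-1}+|z|^{p_2-1}\quad
\text{for some }2_*-1<p_1\le p_2<2^*-1,\\
\tag{F2}\label{F2}
s\mapsto s^{-2_*}\big(sf(s)-2F(s)\big)\ \text{ is nondecreasing on }(0,\infty).
\end{gather}
These assumptions are in force throughout. They hold for every nonzero $f$
satisfying (A0)--(A6) of \cite{AIKN1}. The margin $\varepsilon_0$ and the
H\"older continuity of $Df$ required there are not needed.

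We measure the threshold at a given mass. For $M>0$ put
\begin{equation}\label{eM}
e_M:=\inf\{\cH(u): 0<\cM(u)\le M,\ \cK(u)=0\}.
\end{equation}
Let $\cG_M$ be the set of minimizers, which we call ground states. Clearly
\begin{equation}\label{compare}
m_\omega\le e_M+\tfrac\omega2M\qquad\text{for all }\omega,M>0.
\end{equation}

\begin{proposition}\label{ground}
{\rm (i)} For every $M>0$ we have $0<e_M<e_*$ and $\cG_M\neq\emptyset$. Each
$Q\in\cG_M$ solves $-\Delta Q+\omega_QQ=g(Q)$ for some $\omega_Q\ge0$, and
$\cM(Q)=M$ if $\omega_Q>0$.

\noindent{\rm (ii)} Call $M$ \emph{regular} if $\omega_Q>0$ for all
$Q\in\cG_M$. Every $M$ is regular if $d\in\{3,4\}$, or if $sf(s)<2^*F(s)$ for
all $s>0$. In general, $M$ is regular whenever equality holds in
\eqref{compare} for some $\omega>0$.
\end{proposition}

For a single power $f$, existence is due to Soave \cite{So} and Wei and Wu
\cite{WW}. A scattering threshold of the type \eqref{eM} was used by Luo
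\cite{Luo}.

A solution always means a maximal $H^1$ solution, with lifespan
$(T_{\min},T_{\max})$. It \emph{scatters forward} if $T_{\max}=\infty$ and
$e^{-it\Delta}\psi(t)$ converges in $H^1$ as $t\to\infty$. It is
\emph{$r$-trapped forward} if $T_{\max}=\infty$ and
$\dist(\psi(t),\cG_M)<r$ for all large $t$, the distance being taken in $H^1$.
Each statement below has a backward version. Put
\[
\cI:=\cH-\tfrac12\cK .
\]
We begin with a scattering criterion, valid up to the energy $e_*>e_M$.

\begin{theorem}\label{thm1}
Assume $d\ge3$. Let $\psi$ be a solution with $\cM(\psi)=M>0$ and
$\cH(\psi)<e_*$. If $\limsup_{t\to T_{\max}}\cI(\psi(t))<e_M$, then $\psi$
scatters forward. In particular, $\psi$ scatters in both directions if
$\cH(\psi)<e_M$ and $\cK(\psi(0))>0$.
\end{theorem}

By \eqref{compare}, this contains the scattering theorem of \cite{AIKN1} and
its extension to $d=3,4$, which was to be expected after \cite{D,SZ}. Our main
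results are the next two theorems.

\begin{theorem}\label{thm2}
Assume $d\ge3$, and let $M$ be regular. For any $r>0$ there exist
$\delta,\varepsilon>0$ such that every solution with $\cM(\psi)=M$ and
$\cH(\psi)\le e_M+\varepsilon$ has the following properties.
\begin{enumerate}
\item[\rm(i)] Suppose that $\cK(\psi(t_0))\ge0$ and
$\dist(\psi(t_0),\cG_M)\ge r$ at some time $t_0$. Then $\psi$ scatters in at
least one time direction. It scatters forward if
$\cK(\psi(t_1))\le\sqrt\varepsilon$ for some $t_1<t_0$.
\item[\rm(ii)] If $\cK(\psi(t))\ge-\delta$ for all $t$ near $T_{\max}$, then
$\psi$ scatters forward or is $r$-trapped forward.
\item[\rm(iii)] If $\psi$ is radial, then it scatters forward, or is
$r$-trapped forward, or $T_{\max}<\infty$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm3}
Assume $d\ge3$, and let $M$ be regular. For each positive radial $Q\in\cG_M$
there exist radial solutions $Q^\pm$ of mass $M$ and energy $e_M$, and
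constants $C,c>0$, such that
\[
\|Q^\pm(t)-e^{i\omega_Qt}Q\|_{H^1}\le Ce^{-ct}\qquad(t\ge0).
\]
The solution $Q^-$ has $\cK>0$ and scatters backward. The solution $Q^+$ has
$\cK<0$ and $T_{\min}>-\infty$. Moreover, let $\psi$ be any solution of mass
$M$ and energy $e_M$. Up to phase, space-time translations and time reversal:
\begin{enumerate}
\item[\rm(i)] If $\cK(\psi(0))>0$, then $\psi$ scatters in both directions, or
$\psi=Q^-$ for some such $Q$.
\item[\rm(ii)] If $\cK(\psi(0))=0$, then $\psi=e^{i\omega_Qt}Q$ for some such $Q$.
\item[\rm(iii)] If $\cK(\psi(0))<0$, and $\psi(0)$ is radial or
$|x|\psi(0)\in L^2$, then $\psi$ blows up in finite time in both directions,
or $\psi=Q^+$ for some such $Q$.
\end{enumerate}
\end{theorem}

\begin{remark}\rm
(i) If $f(z)=\sum_k\mu_k|z|^{q_k-1}z$ is a finite sum with $\mu_k>0$ and
$2_*-1<q_k<2^*-1$, then every mass is regular. By \eqref{compare},
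Theorem~\ref{thm2}(iii) thus extends the trichotomy of
\cite[Theorem 1.1]{AIKN2} to all frequencies and all intercritical powers,
with trapping by the set $\cG_M$. For general $f$, a nonzero solution with
$\mathcal S_\omega(\psi)\le m_\omega$ has $\cH(\psi)<e_M$, or else has regular
mass and $\cH(\psi)=e_M$. So every action threshold $m_\omega$ is covered.

(ii) For nonradial solutions in $d=3$ we rely on the preprint \cite{SZ},
through Theorem~\ref{critical} only. All other cases use published results.

(iii) We do not determine the fate of general nonradial solutions on the side
$\cK<0$. Blowup without symmetry or finite variance has recently been proved
for single powers of critical regularity at most $\frac12$ \cite{Y,X}, a range
that excludes \eqref{NLS}.
\end{remark}

Theorem~\ref{thm2} rests on a one-pass theorem in the sense of \cite{NS}
(Proposition~\ref{onepass}). We prove it with an interaction Morawetz
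functional averaged over scales, of the kind used in \cite{D,DM}; see
\cite{BDF} for combined nonlinearities. No center of the solution has to be
followed, and no spectral theory enters. Near $\cG_M$ we replace the distance
to the ground states by the size of the constrained gradient of $\cH$. A
version of Glaeser's inequality $|\varphi'|^2\lesssim\varphi$ for
$\varphi\ge0$ \cite{Gl} controls this gradient even if the ground states are
degenerate. The same quantity replaces the modulation analysis in
Theorem~\ref{thm3}, whose form follows \cite{DuM,DR1}. The form of
Theorem~\ref{thm1} follows \cite{DR2}. Its proof combines the Duhamel
splitting of \cite{T,DM} with the idea, taken from \cite{TVZ}, of perturbing
from \eqref{NLS0}.

Section~\ref{s2} collects properties of the functionals. Section~\ref{s3}
proves Proposition~\ref{ground} and the estimates near $\cG_M$.
Sections~\ref{s4} and \ref{s5} contain the local theory and the comparison
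with \eqref{NLS0}. Theorems~\ref{thm1} and \ref{thm2} are proved in
Section~\ref{s6}, and Theorem~\ref{thm3} in Section~\ref{s7}.

\medskip\noindent{\bf Notation.}
\begin{enumerate}
\item $\|\cdot\|_q$ is the norm of $L^q(\R^d)$, and
$\la u,v\ra:=\Re\int u\bar v$. Derivatives and orthogonality refer to this
real structure.
\item The mass $M$ is fixed, and constants may depend on $d$, $f$ and $M$. We put
\[
\Theta(u):=e_M-\cI(u),\qquad
\cN(\varepsilon):=\{u\in H^1:\cM(u)=M,\ \cH(u)\le e_M+\varepsilon\},
\]
and write $\Theta(t)$ for $\Theta(\psi(t))$. Note that
\begin{equation}\label{KTheta}
\cK=2\Theta+2(\cH-e_M).
\end{equation}
\item $j[u]:=\Im(\bar u\nabla u)$ and $\fe[u]:=|\nabla u|^2+|u|^2+|u|^{2^*}$.
\item $\chi$ is smooth and radial, $0\le\chi\le1$, $\chi=1$ for $|x|\le1$,
$\chi=0$ for $|x|\ge2$, and $\chi_R:=\chi(\cdot/R)$.
\end{enumerate}

\section{Preliminaries}\label{s2}
Put $P(s):=\frac d2(sg(s)-2G(s))$ and $B:=\frac12P-G$. Then
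\[
\cK(u)=\|\nabla u\|_2^2-\int P(|u|),\qquad \cI(u)=\int B(|u|).
\]
By \eqref{F1}, the functions $G$, $P$, $B$, $sg$, $sP'$ and $sB'$ are
$O(s^{p_1+1}+s^{2^*})$.

Write $P=P_f+s^{2^*}$ and $B=B_f+\frac1ds^{2^*}$. The quotients $P_f/s^{2_*}$,
$B_f/s^2$ and $F/s^{2_*}$ tend to zero as $s\to0$. The first is nondecreasing
by \eqref{F2}. So are the other two, because
\[
sB_f'-2B_f=\tfrac12(sP_f'-2_*P_f),\qquad sf-2_*F=\tfrac4dB_f .
\]
Consequently $f\ge0$ on $[0,\infty)$, $F(s)\gtrsim s^{2_*}$ for large $s$, and
\begin{equation}\label{Imono}
\cI(u)\ge\tfrac1d\|u\|_{2^*}^{2^*},\qquad
\cI(v)\le\theta^2\cI(u)\quad\text{if }|v|\le\theta|u|,\ 0\le\theta\le1.
\end{equation}
If $\cM(u)\le M$, H\"older's inequality gives
$\int P(|u|)\lesssim\|u\|_{2^*}^{d(p_1-1)/2}+\|u\|_{2^*}^{2^*}$. Both exponents
exceed $2$, so Sobolev's inequality yields
\begin{equation}\label{lower}
0<\cM(u)\le M,\quad \cK(u)\le\tfrac12\|\nabla u\|_2^2
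\quad\Longrightarrow\quad\|u\|_{2^*}\gtrsim1.
\end{equation}

\begin{lemma}\label{scaling}
Let $u\in H^1\setminus\{0\}$.

\noindent{\rm(i)} There is a unique $\lambda(u)>0$ with
$\cK(T_{\lambda(u)}u)=0$, and $\cK(T_\lambda u)$ has the sign of
$\lambda(u)-\lambda$.

\noindent{\rm(ii)} If $\cM(u)\le M$ and $\cK(u)\le0$, then $\cI(u)\ge e_M$,
with strict inequality if $\cK(u)<0$.

\noindent{\rm(iii)} If $\|u\|_{H^1}\le A$ and $\|u\|_{2^*}\ge1/A$, then
$\cH(T_{\lambda(u)}u)\le\cH(u)+C_A\cK(u)^2$. If also $\cM(u)\le M$, then
\begin{equation}\label{penalty}
\cH(u)+C_A\cK(u)^2\ge e_M .
\end{equation}
\end{lemma}

\begin{proof}[Proof of Lemma \ref{scaling}]
We have
\begin{equation}\label{k}
k(\lambda):=\frac{\cK(T_\lambda u)}{\lambda^2}
=\|\nabla u\|_2^2
-\int\frac{P_f(\lambda^{d/2}|u|)}{(\lambda^{d/2}|u|)^{2_*}}|u|^{2_*}
-\lambda^{2^*-2}\|u\|_{2^*}^{2^*}.
\end{equation}
This function decreases strictly from $\|\nabla u\|_2^2$ to $-\infty$, which
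gives (i). Since $B/s^2$ is strictly increasing, so is
$\lambda\mapsto\cI(T_\lambda u)$, and (ii) follows. By \eqref{k},
$|\lambda(u)^{2^*-2}-1|\,\|u\|_{2^*}^{2^*}\le|\cK(u)|$. In case (iii),
$\lambda(u)$ is therefore bounded and $|\lambda(u)-1|\lesssim_A|\cK(u)|$. Now
integrate $\frac d{d\lambda}\cH(T_\lambda u)=\lambda k(\lambda)$ between $1$
and $\lambda(u)$, where $|k|\le|\cK(u)|$.
\end{proof}

\begin{lemma}\label{coercive}
If $\cM(u)\le M$ and $\Theta(u)\ge0$, then
$\cK(u)\gtrsim\Theta(u)\|\nabla u\|_2^2$. In particular, $\cH(u)\ge0$.
\end{lemma}

\begin{proof}[Proof of Lemma \ref{coercive}]
Lemma~\ref{scaling}(ii) gives $\cK(u)\ge0$. Since $\Theta\le e_M$, we may
assume $\cK(u)<\frac12\|\nabla u\|_2^2$. Then $\|u\|_{2^*}\sim1$ by
\eqref{Imono} and \eqref{lower}, and
$\|\nabla u\|_2^2\le2\int P(|u|)\lesssim1$. Thus \eqref{penalty} gives
$\Theta(u)\le\frac12\cK(u)+C\cK(u)^2\lesssim\cK(u)$, which suffices.
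\end{proof}

\section{Variational problems}\label{s3}
\subsection{Existence of ground states}

\begin{lemma}\label{compact}
We have $0<e_M<e_*$. If $\cM(u_n)\le M$, $\limsup\cH(u_n)\le e_M$ and
$\cI(u_n)\to e_M$, then, up to a subsequence and translations,
$u_n\rightharpoonup Q\in\cG_M$ in $H^1$ and $\nabla u_n\to\nabla Q$ in $L^2$.
\end{lemma}

\begin{proof}[Proof of Lemma \ref{compact}]
Positivity of $e_M$ follows from \eqref{Imono} and \eqref{lower}. For the upper
bound we use a test function of Brezis--Nirenberg type. For small $\eta>0$ put
$R:=\eta^{-3/2}$ and $u:=\eta^{-(d-2)/2}(\chi_RW)(\cdot/\eta)$. Then
$\cM(u)\lesssim\eta^2R\to0$, and both $\|\nabla u\|_2^2$ and
$\|u\|_{2^*}^{2^*}$ equal $\sigma^{d/2}+O(1/R)$. By \eqref{k} and
\eqref{lower}, $\lambda(u)\sim1$. Hence
$T_{\lambda(u)}u\gtrsim\eta^{-(d-2)/2}$ on $\{|x|\le\eta\}$, and
$\int F(T_{\lambda(u)}u)\gtrsim\eta^{d-2_*(d-2)/2}=\eta^{4/d}$. For small $\eta$,
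\[
e_M\le\max_{\lambda>0}\cH_0(T_\lambda u)-c\eta^{4/d}
\le e_*+C\eta^{3/2}-c\eta^{4/d}<e_* .
\]

The sequence $u_n$ is bounded in $L^2\cap L^{2^*}$, hence in $H^1$, and
$\limsup\cK(u_n)\le0$. Suppose that $u_n\to0$ in $L^q$ for all $2<q<2^*$. Then
$\|u_n\|_{2^*}^{2^*}\to de_M>0$ and
$\sigma\|u_n\|_{2^*}^2\le\|\nabla u_n\|_2^2\le\|u_n\|_{2^*}^{2^*}+o(1)$.
This gives $e_M\ge e_*$, which is false. By Lions' lemma we may therefore
assume that $u_n\to Q\ne0$ weakly and almost everywhere.

Put $v_n:=u_n-Q$. By the Brezis--Lieb lemma, each of $\cM$, $\cI$ and $\cK$ at
$u_n$ is the sum of its values at $Q$ and $v_n$, up to $o(1)$. Hence
$\cI(Q)\le e_M$, $\Theta(v_n)\to\cI(Q)>0$, and $\cM(v_n)\le M$ for large $n$.
Lemma~\ref{coercive} gives $\cK(Q)+c\limsup\|\nabla v_n\|_2^2\le0$ for some
$c>0$. By Lemma~\ref{scaling}(ii), $\cI(Q)=e_M$ and $\cK(Q)=0$, and then
$\nabla v_n\to0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{ground}]
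Lemma~\ref{compact} shows that $\cG_M\ne\emptyset$. By \eqref{penalty}, each
$Q\in\cG_M$ is a local minimizer of $\cH+C\cK^2$ on $\{\cM\le M\}$. Since
$\cK(Q)=0$, we get $\cH'(Q)+\omega_QQ=0$ with $\omega_Q\ge0$, and
$\omega_Q=0$ if $\cM(Q)<M$. This proves (i).

Pairing the equation with $Q$ and using $\cK(Q)=0$, we find
\[
\omega_Q\cM(Q)=\frac{d-2}2\int\big(2^*F(|Q|)-|Q|f(|Q|)\big).
\]
So $\omega_Q>0$ if $sf<2^*F$. By Lemma~\ref{scaling}(ii), $|Q|\in\cG_M$ and
$\|\nabla|Q|\|_2=\|\nabla Q\|_2$, and $|Q|$ has the same frequency as $Q$. If
$\omega_Q=0$, then $|Q|$ is superharmonic, so $|Q|\gtrsim|x|^{2-d}$ for large
$|x|$. For $d\le4$ this contradicts $Q\in L^2$. Finally, suppose that equality
holds in \eqref{compare}. Then $\mathcal S_\omega(Q)=m_\omega$, and $Q$ is a
local minimizer of $\mathcal S_\omega+C\cK^2$ in $H^1$ by
Lemma~\ref{scaling}(iii). Hence $\omega_Q=\omega$.
\end{proof}

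\subsection{Analysis near $\cG_M$}
In this subsection $M$ is regular. For $Q\in\cG_M$, standard elliptic theory
shows that $|Q|$ is positive, of class $C^2$, and decays exponentially together
with its gradient. It is radial about some point by \cite{LN}. Since
$\|\nabla|Q|\|_2=\|\nabla Q\|_2$, the phase of $Q$ is constant. So $\cG_M$ is
generated, by phase rotations and translations, from the set $\cG_M^0$ of its
positive radial elements.

All ground states have mass $M$, so the convergence in Lemma~\ref{compact} is
strong in $H^1$. For radial sequences the translations are then bounded. It
follows that $\cG_M^0$ is compact and that
\begin{equation}\label{near}
\sup\{\dist(u,\cG_M):u\in\cN(\delta),\ |\Theta(u)|\le\delta\}\to0
\qquad(\delta\to0).
\end{equation}
Define
\[
\Omega(u):=-\frac{\la\cH'(u),u\ra}M,\qquad
\cR(u):=\cH'(u)+\Omega(u)u,\qquad N(u):=\|\cR(u)\|_{H^{-1}}.
\]
The map $\cR:H^1\to H^{-1}$ is $C^1$. For $Q\in\cG_M$ we have
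$\Omega(Q)=\omega_Q\gtrsim1$ and $\cR(Q)=0$. If $\cM(u)=M$ and $h\in H^1$, put
$\gamma_{u,h}(s):=\sqrt M(u+sh)/\|u+sh\|_2$. Then
$\frac d{ds}\cH(\gamma_{u,h}(s))|_{s=0}=\la\cR(u),h\ra$.

\begin{lemma}\label{glaeser}
Let $Q\in\cG_M$, and let $\ell$ be a real function that is Lipschitz near $Q$
in $H^1$. Suppose that $\cH+C\ell^2\ge e_M$ on $\{\cM=M\}$ near $Q$. Then
\[
N(u)^2\lesssim\cH(u)-e_M+2C\ell(u)^2\qquad\text{on $\{\cM=M\}$ near $Q$}.
\]
\end{lemma}

\begin{proof}[Proof of Lemma \ref{glaeser}]
Take $h$ with $\|h\|_{H^1}=1$ and $\la\cR(u),h\ra=-N(u)$. The hypothesis at
$\gamma_{u,h}(s)$ gives
\[
e_M\le\cH(u)-sN(u)+C_1s^2+2C\ell(u)^2\qquad(0\le s\le s_0),
\]
with $C_1$ and $s_0$ independent of $u$ and $h$. Since $N(Q)=0$, we may take
$s=N(u)/(2C_1)$.
\end{proof}

\begin{lemma}\label{tail}
There is $\delta_0>0$ with the following property. If $u\in\cN(\nu^2)$ and
$0<\nu\le|\Theta(u)|\le\delta_0$, then for some $x_u\in\R^d$,
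\begin{equation}\label{tail1}
\int_{|x-x_u|\ge R}\fe[u]\lesssim\Theta(u)^2+R^{-2}\qquad\text{for all }R>0.
\end{equation}
We may take $x_u=0$ if $u$ is radial. If $|\Theta(u)|=\nu$, then, uniformly in
$u$ as $\nu\to0$,
\begin{equation}\label{tail2}
\int\big(1+\min\{|x-x_u|,\nu^{-1}\}\big)|j[u]|\to0,\qquad
\int\min\{|x-x_u|,\nu^{-1}\}|u|^2\lesssim1 .
\end{equation}
\end{lemma}

\begin{proof}[Proof of Lemma \ref{tail}]
By \eqref{near}, after a phase rotation and a translation by some $x_u$, the
function $u$ is close to $\cG_M^0$. If $u$ is radial then $x_u$ is bounded, and
replacing it by $0$ only changes the constants.

By \eqref{penalty}, $-C\cK(u)^2\le\cH(u)-e_M\le\nu^2$. Since $\cK(u)$ is small,
\eqref{KTheta} gives $|\cK(u)|\lesssim|\Theta(u)|$. Lemma~\ref{glaeser} with
$\ell=\cK$ and the compactness of $\cG_M^0$ now give
$N(u)\lesssim|\Theta(u)|$.

It suffices to prove \eqref{tail1} for $R$ above a large constant. With
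$\zeta:=1-\chi_{R/2}$,
\[
\|\nabla(\zeta u)\|_2^2+\Omega(u)\|\zeta u\|_2^2
=\la\cR(u),\zeta^2u\ra+\|u\nabla\zeta\|_2^2+\int\zeta^2|u|g(|u|).
\]
Here $\Omega(u)\gtrsim1$, and the last integral is at most
\[
\tfrac12\Omega(u)\|\zeta u\|_2^2
+C\|u\|_{L^{2^*}(|x|\ge R/2)}^{2^*-2}\|\zeta u\|_{2^*}^2 .
\]
It is absorbed by the left side when $R$ is large and $\delta_0$ is small. Thus
$\|\zeta u\|_{H^1}^2\lesssim N(u)^2+R^{-2}$, which gives \eqref{tail1}.

Let $|\Theta(u)|=\nu$. For $0\le h\le\fe[u]$ and $R_0>0$, \eqref{tail1} gives
\[
\int\min\{|x-x_u|,\nu^{-1}\}h=\int_0^{1/\nu}\!\!\int_{|x-x_u|>R}h\,dx\,dR
\le R_0\|h\|_1+C(\nu+R_0^{-1}).
\]
Since $j$ vanishes on $\cG_M$, we have
$\|j[u]\|_1\lesssim\dist(u,\cG_M)\to0$. This proves \eqref{tail2}.
\end{proof}

\section{Well-posedness}\label{s4}
For an interval $I$ we use the spaces
\begin{gather*}
S(I):=L^\infty(I,L^2)\cap L^2(I,L^{2^*}),\qquad Z(I):=L^{2d+4}(I,L^{2_*}),\\
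W_p(I):=L^{\frac{(d+2)(p-1)}2}(I\times\R^d),\qquad W(I):=W_{2^*-1}(I),
\end{gather*}
and $X:=W_{p_1}\cap W$ with the sum norm. A bound for $u$ in $X$ bounds $Dg(u)$
and $g(u)/u$ in $L^{(d+2)/2}_{t,x}$. We have
\begin{equation}\label{duhamel}
\Big\|\int_{t_0}^te^{i(t-s)\Delta}(Uv)(s)\,ds\Big\|_{Y}
\lesssim\|U\|_{L^{(d+2)/2}_{t,x}}\|v\|_Y\qquad\text{for }Y=S\text{ and }Y=Z.
\end{equation}
For $S$ this is Strichartz' estimate. For $Z$ it follows from
$\|e^{it\Delta}\|_{L^{2_*'}\to L^{2_*}}\lesssim|t|^{-d/(d+2)}$ and the
Hardy--Littlewood--Sobolev inequality.

The norm $\|\la\nabla\ra v\|_S$ controls $v$ in $X$, in $Z$, and in
$L^{2_*}_tL^b_x$ for $b\ge2_*$ close to $2_*$. Interpolation between the last
two spaces gives some $L^q_{t,x}$ with $q$ slightly above $2_*$. Interpolating
again with $L^{2_*}_{t,x}$ or $W$, we obtain, for some $\theta>0$,
\begin{equation}\label{interp}
\|v\|_{W_{p_1}}+\|v\|_{W_{p_2}}
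\lesssim\|v\|_Z^\theta\|\la\nabla\ra v\|_S^{1-\theta}.
\end{equation}

\begin{theorem}[Local theory; see \cite{C,TVZ,AIKN1}]\label{lwp}
Each datum in $H^1$ generates a unique maximal solution of \eqref{NLS} that is
continuous in $H^1$ and has $\la\nabla\ra\psi\in S(I)$ for compact
$I\subset(T_{\min},T_{\max})$. It conserves $\cM$ and $\cH$. If
$\|\psi\|_{X([0,T_{\max}))}<\infty$, then $\psi$ scatters forward. If
$\psi_n(0)\to\psi(0)$ in $H^1$, then on each such $I$ the solutions $\psi_n$
exist for large $n$ and $\|\la\nabla\ra(\psi_n-\psi)\|_{S(I)}\to0$.
\end{theorem}

The usual contraction argument in the metric of $S(I)$ needs only \eqref{F1}.
For convergence of the gradients, the one additional term is
$(Dg(\psi_n)-Dg(\psi))\nabla\psi$. It tends to zero in $L^{2_*'}_{t,x}$ by
Vitali's theorem, since $Dg(\psi_n)$ is bounded in $L^{(d+2)/2}_{t,x}$ and
converges in measure.

Suppose that $\|\psi\|_{X(I)}\le L$ on $I=[0,T]$. Dividing $I$ into intervals
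where this norm is small and using \eqref{duhamel}, we get
\begin{equation}\label{persist}
\|\la\nabla\ra\psi\|_{S(I)}\le C(L)\|\psi(0)\|_{H^1},\qquad
\|\psi\|_{Z(I)}\le C(L)\|e^{it\Delta}\psi(0)\|_{Z(I)}.
\end{equation}

\begin{lemma}\label{unit}
Let $M$ be regular, let $\psi$ be a solution, and put $I:=[t_0-1,t_0+1]$.

\noindent{\rm(i)} If $\psi(t_0)$ is close to $Q\in\cG_M$, then $\psi$ exists on
$I$, and $\|\la\nabla\ra(\psi-e^{i\omega_Q(t-t_0)}Q)\|_{S(I)}\to0$ as
$\|\psi(t_0)-Q\|_{H^1}\to0$. Both statements are uniform in $Q$.

\noindent{\rm(ii)} After decreasing $\delta_0$, there is $c_0>0$ such that if
$\psi\in\cN(\delta_0)$ and $|\Theta(t_0)|\le\delta_0$, then $\psi$ exists on
$I$ and $\|\psi(t)\|_{2_*}\ge c_0$ there.

\noindent{\rm(iii)} For every $\delta>0$ there is $\delta'>0$ such that if
$\psi\in\cN(\delta')$ and $|\Theta(t_0)|\ge\delta$, then $|\Theta|>\delta'$ on
$I\cap(T_{\min},T_{\max})$.
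\end{lemma}

\begin{proof}[Proof of Lemma \ref{unit}]
Part (i) follows from Theorem~\ref{lwp} and the compactness of $\cG_M^0$, and
(ii) from (i) and \eqref{near}. For (iii), suppose that $|\Theta(t)|\le\delta'$
for some $t\in I$. By \eqref{near} and (i) applied at time $t$, the function
$\psi(t_0)$ is then so close to $\cG_M$ that $|\Theta(t_0)|<\delta$, provided
that $\delta'$ is small.
\end{proof}

\section{Perturbation theory}\label{s5}
We use two results on \eqref{NLS0}.

\begin{theorem}[\cite{KV1} for $d\ge5$, \cite{D} for $d=4$, \cite{SZ} for $d=3$]
\label{critical}
Let $E<e_*$. If $u\in\dot H^1$, $\cH_0(u)\le E$ and
$\|\nabla u\|_2^2<\sigma^{d/2}$, then the solution $w$ of \eqref{NLS0} with
datum $u$ is global, $\|\nabla w(t)\|_2^2<\sigma^{d/2}$ for all $t$, and
$\|w\|_{W(\R)}\le L(E)<\infty$.
\end{theorem}

For radial data in $d=3$, see \cite{KM}. Theorem 1.1 of \cite{SZ} states only
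that the norm is finite. Uniformity is a standard consequence (cf.\ \cite{Ke}).
Indeed, by decoupling of the energy and the kinetic energy, all nonlinear
profiles of a sequence of such data lie below the same thresholds, and so have
finite norm. The nonlinear profile decomposition of \cite[Section 3]{KV1},
valid for $d\ge3$, then bounds the norms along a subsequence.

Note that the gradient condition follows from $\cH_0(u)<e_*$ and
$\|u\|_{2^*}^{2^*}\le de_*$.

\begin{theorem}[Stability; \cite{TV}, {\cite[Theorem 3.8]{KV2}}]\label{stability}
For any $A,L>0$ there is $\eta>0$ with the following property. Let $I=[0,T]$,
$\|\nabla v\|_{L^\infty(I,L^2)}+\|\nabla w_0\|_2\le A$ and $\|v\|_{W(I)}\le L$. If
\[
\big\|\nabla(i\partial_tv+\Delta v+|v|^{2^*-2}v)\big\|_{L^{2_*'}(I\times\R^d)}
+\|e^{it\Delta}(w_0-v(0))\|_{W(I)}\le\eta,
\]
then the solution $w$ of \eqref{NLS0} with datum $w_0$ exists on $I$, and
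$\|w-v\|_{W(I)}\le1$.
\end{theorem}

\begin{lemma}\label{pert}
For any $A,L>0$ there are $\eta_0,C_0>0$ with the following property. Let $I$
be $[0,T]$ or $[0,\infty)$, and let $\psi$ solve \eqref{NLS} with
$\|\psi(0)\|_{H^1}\le A$. Suppose that the solution $w$ of \eqref{NLS0} with
the same datum has $\|w\|_{W(I)}\le L$, and that
$\eta:=\|e^{it\Delta}\psi(0)\|_{Z(I)}\le\eta_0$. Then $\psi$ exists on $I$,
$\|\psi\|_{X(I)}\le L+2$ and $\|\psi\|_{Z(I)}\le C_0\eta$.
\end{lemma}

\begin{proof}[Proof of Lemma \ref{pert}]
Suppose that $\|\psi\|_X\le L+3$ on $[0,T']\subset I$. By \eqref{persist} and
\eqref{interp}, on this interval $\la\nabla\ra\psi$ is bounded in $S$,
$\|\psi\|_Z\le C_0\eta$, and
$\|\psi\|_{W_{p_1}}+\|\psi\|_{W_{p_2}}\lesssim_{A,L}\eta^\theta$. Hence
$\nabla f(\psi)$ is small in $L^{2_*'}_{t,x}$. Theorem~\ref{stability} with
$v=\psi$ gives $\|\psi\|_W\le L+1$, so that $\|\psi\|_X\le L+2$. A continuity
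argument and Theorem~\ref{lwp} finish the proof.
\end{proof}

For $E<e_*$ put
\[
\cW_E:=\{u\in H^1:\cM(u)\le M,\ \cH(u)\le E,\ \Theta(u)\ge0\},\qquad
E':=\tfrac12(E+e_*).
\]
By \eqref{Imono}, $\cW_E$ is bounded in $H^1$.

\begin{proposition}\label{uniform}
For $E<e_*$ there are $\tau,L>0$ such that every solution with
$\psi(0)\in\cW_E$ exists on $[0,\tau]$ and satisfies
$\|\psi\|_{X([0,\tau])}\le L$.
\end{proposition}

\begin{proof}[Proof of Proposition \ref{uniform}]
Let $u:=\psi(0)$ and let $\Lambda$ be a large integer. Here $o(1)$ refers to
$\Lambda\to\infty$ and is uniform in $u$. For some $1\le k\le\Lambda$, the part
$u_2$ of $u$ with frequencies $\Lambda^k\le|\xi|<\Lambda^{k+1}$ has
$\|u_2\|_{H^1}^2\lesssim1/\Lambda$. Write $u=u_1+u_2+u_3$, where $u_1$ and
$u_3$ carry the lower and the higher frequencies. Then $\|u_3\|_2=o(1)$, and for
a small fixed $\kappa>0$,
\[
\|u_1u_3\|_{2^*/2}\lesssim\|u_1\|_{\dot H^{1+\kappa}}\|u_3\|_{\dot H^{1-\kappa}}
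\lesssim\Lambda^{-\kappa}.
\]
So the critical terms decouple and $u_3$ drops out of the subcritical ones:
\[
\cH(u)=\cH(u_1)+\cH_0(u_3)+o(1),\qquad
\cI(u)=\cI(u_1)+\tfrac1d\|u_3\|_{2^*}^{2^*}+o(1).
\]
By \eqref{Imono}, $\cI(\theta u_1)\le e_M$ for some $\theta=1-o(1)$.
Lemma~\ref{coercive} then gives $\cH(u_1)\ge-o(1)$. Since $e_M<e_*$, we can fix
$\Lambda$ so that $\cH_0(u_3)\le E'$ and $\|u_3\|_{2^*}^{2^*}\le de_*$.
Theorem~\ref{critical} thus applies to $u_3$.

By Bernstein's inequality, $\|e^{it\Delta}(u_1+u_2)\|_{W([0,\tau])}\to0$ as
$\tau\to0$, uniformly in $u$. For small $\tau$, Theorem~\ref{stability} shows
that the solution of \eqref{NLS0} with datum $u$ has norm at most $L(E')+1$ in
$W([0,\tau])$. Since $\|e^{it\Delta}u\|_{Z([0,\tau])}\lesssim\tau^{1/(2d+4)}$,
Lemma~\ref{pert} applies.
\end{proof}

\section{Scattering results}\label{s6}
\subsection{An interaction Morawetz inequality}
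For a solution $\psi$ put $\rho:=|\psi|^2$, $j:=j[\psi]$ and $\fe:=\fe[\psi]$.
For $R\ge\sqrt d$ and $n\in\mathbb N$ define $\Phi_R(x):=x\chi_R(x)^2$ and
\[
V_R(t):=\iint\Phi_R(x-y)\cdot j(x)\rho(y)\,dx\,dy,\qquad
V_{R,n}:=\frac1n\sum_{k=0}^{n-1}V_{2^kR}.
\]
Then
\begin{equation}\label{Vbound}
|V_{R,n}|\le\iint\min\{|x-y|,2^nR\}|j(x)|\rho(y)\,dx\,dy .
\end{equation}

\begin{lemma}\label{morawetz}
Let $E<e_*$. At every time when $\psi(t)\in\cW_E$,
\begin{equation}\label{mor}
V_{R,n}'(t)\ge c\,\Theta(t)\|\psi(t)\|_{2_*}^{2d+4}
-\frac Cn\iint_{|x-y|\ge R}\fe(x)\fe(y)\,dx\,dy .
\end{equation}
\end{lemma}

\begin{proof}[Proof of Lemma \ref{morawetz}]
The local conservation laws, in the sense of distributions, are
\begin{equation}\label{laws}
\partial_t\rho=-2\Div j,\qquad
\partial_tj_k=-2\sum_l\partial_l\Re(\partial_k\bar\psi\,\partial_l\psi)
+\tfrac12\partial_k\Delta\rho+\tfrac2d\partial_kP(|\psi|).
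\end{equation}
Both $D\Phi_R-\chi_R^2\,\mathrm{Id}$ and $\Delta\Div\Phi_R$ are bounded
uniformly in $R$ and supported in $\{R\le|x|\le2R\}$. With
$\mathcal E_R:=\iint_{R\le|x-y|\le2R}\fe(x)\fe(y)$, we obtain
\[
V_R'=2\iint\chi_R(x-y)^2
\Big\{\rho(y)\big(|\nabla\psi|^2-P(|\psi|)\big)(x)-j(x)\cdot j(y)\Big\}
+O(\mathcal E_R).
\]
We pass to the modulus, as in \cite{SZ}. Almost everywhere,
$|\nabla\psi|^2=|\nabla|\psi||^2+|j|^2/\rho$, where the quotient is read as $0$
on $\{\rho=0\}$. Also
\[
2j(x)\cdot j(y)\le\rho(y)\frac{|j(x)|^2}{\rho(x)}+\rho(x)\frac{|j(y)|^2}{\rho(y)} .
\]
By symmetry in $x$ and $y$, the terms containing $j$ have a nonnegative sum.
Moving the cutoff inside the remaining terms changes the integrand only where
$R\le|x-y|\le2R$. Therefore
\[
V_R'\ge2\int\rho(y)\cK(v_y)\,dy-C\mathcal E_R,\qquad
v_y:=\chi_R(\cdot-y)|\psi| .
\]
By \eqref{Imono}, $\Theta(v_y)\ge\Theta(\psi)\ge0$. If $y$ lies in a unit cube
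$\Gamma$, Lemma~\ref{coercive} gives
$\cK(v_y)\gtrsim\Theta(\psi)\|v_y\|_{2^*}^2\ge\Theta(\psi)\|\psi\|_{L^2(\Gamma)}^2$.
So the main term is at least $c\,\Theta(\psi)\sup_\Gamma\|\psi\|_{L^2(\Gamma)}^4$.
Summing the Gagliardo--Nirenberg inequality over unit cubes gives
$\|\psi\|_{2_*}^{2_*}\lesssim\sup_\Gamma\|\psi\|_{L^2(\Gamma)}^{4/d}\|\psi\|_{H^1}^2$.
It remains to average over the radii $2^kR$, whose annuli do not overlap.
\end{proof}

\subsection{Proof of Theorem \ref{thm1}}
We need a version in which the hypothesis on $\Theta$ is made only on a bounded
interval.

\begin{proposition}\label{long}
Let $E<e_*$. There are $\eta_1,C_1>0$ such that, for any $\eta\in(0,\eta_1]$,
$\delta>0$ and $T_1\ge0$, there is $T_2\ge1$ with the following property. If
$\psi(t)\in\cW_E$ and $\Theta(t)\ge\delta$ on $[0,T_2]$, and
$\|e^{it\Delta}\psi(0)\|_{Z([T_1,\infty))}\le\eta$, then $\psi$ scatters
forward and $\|\psi\|_{Z([T_2,\infty))}\le C_1\eta$.
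\end{proposition}

\begin{proof}[Proof of Proposition \ref{long}]
Take $\eta_0$ and $C_0$ from Lemma~\ref{pert}, with $A$ a bound for $\cW_E$ and
$L=L(E')$. Put $\eta_1:=\eta_0/3$ and $C_1:=3C_0$. We shall choose $l$ large and
then $\kappa$ small, independently of $\psi$.

By \eqref{Vbound} and \eqref{mor} with $R=\sqrt d$,
\[
\int_0^{T_2}\|\psi(t)\|_{2_*}^{2d+4}\,dt\lesssim\delta^{-1}(2^n+T_2/n).
\]
Take $n$ and then $T_2$ large. Then $[T_1,T_2]$ contains an interval of length
$l+1$ on which $\|\psi\|_Z\le\kappa$. In its last unit subinterval we find $T$
with
\[
\|\psi\|_{Z([T-l,T])}\le\kappa,\qquad\|\psi(T)\|_{2_*}\le\kappa .
\]
For $t\ge T$ write $e^{i(t-T)\Delta}\psi(T)=e^{it\Delta}\psi(0)+D_1+D_2$, where
$D_1$ and $D_2$ are the integrals of $ie^{i(t-s)\Delta}g(\psi(s))$ over
$[0,T-l]$ and $[T-l,T]$.

The term $D_1=e^{i(t-T+l)\Delta}\psi(T-l)-e^{it\Delta}\psi(0)$ is bounded in
$S(\R)$. For $p\in\{p_1,2^*-1\}$ we have $2<\frac{2dp}{d+3}<2^*$, so
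$g(\psi(s))$ is bounded in $L^{2d/(d+3)}$. The dispersive estimate gives
\[
\|D_1(t)\|_{2d/(d-3)}\lesssim\int_0^{T-l}(t-s)^{-3/2}\,ds\lesssim l^{-1/2}
\qquad(t\ge T),
\]
where the exponent is $\infty$ if $d=3$. We interpolate first with
$L^\infty_tL^2_x$ and then with $L^{2_*}_{t,x}$. This gives
$\|D_1\|_{Z([T,\infty))}\le\eta$ for large $l$. By
Proposition~\ref{uniform} and \eqref{duhamel},
$\|D_2\|_{Z([T,\infty))}\le C(l)\kappa\le\eta$ for small $\kappa$.

For small $\kappa$ we also have
$\cH_0(\psi(T))=\cH(\psi)+\int F(|\psi(T)|)\le E'$. Moreover
$\|\psi(T)\|_{2^*}^{2^*}\le de_M$. Theorem~\ref{critical} and
Lemma~\ref{pert}, applied on $[T,\infty)$, now give the result.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
After a time translation, $\Theta\ge\delta>0$ on $[0,T_{\max})$.
Proposition~\ref{uniform} gives $T_{\max}=\infty$. Since
$e^{it\Delta}\psi(0)\in Z(\R)$, Proposition~\ref{long} applies with $T_1$
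large. If $\cH(\psi)<e_M$ and $\cK(\psi(0))>0$, then $\cK(\psi(t))$ never
vanishes, by \eqref{eM}. Hence $\cI(\psi(t))<\cH(\psi)<e_M$ for all $t$.
\end{proof}

\subsection{One-pass theorems}
From now on $M$ is regular.

\begin{proposition}\label{onepass}
Let $\delta>0$. If $\nu>0$ is sufficiently small, then no solution in
$\cN(\nu^2)$ admits times $t_1<t_2<t_3$ with
\[
\Theta(t_1)\le\nu,\qquad\Theta(t_2)\ge\delta,\qquad\Theta(t_3)\le\nu .
\]
\end{proposition}

\begin{proof}[Proof of Proposition \ref{onepass}]
Fix $E\in(e_M,e_*)$ and $\eta\le\eta_1$ with $C_1\eta<c_0$. By compactness of
$\cG_M^0$, there is $T_1$ such that
$\|e^{it\Delta}Q\|_{Z([T_1,\infty))}\le\eta/2$ for all $Q\in\cG_M$. We are free
to decrease $\delta$. By \eqref{near}, we may thus assume that
$\delta\le\delta_0$ and that
\[
\|e^{it\Delta}u\|_{Z([T_1,\infty))}\le\eta
\qquad\text{if }u\in\cN(\delta)\text{ and }|\Theta(u)|\le\delta .
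\]
Take $T_2$ from Proposition~\ref{long} and $\delta'$ from
Lemma~\ref{unit}(iii). Neither depends on $\nu$.

Suppose that such times exist. Shrinking the interval, we may assume that
$\Theta(t_1)=\Theta(t_3)=\nu$ and $\Theta\ge\nu$ on $[t_1,t_3]$. Put
\[
J_{\rm far}:=\{t\in[t_1,t_3]:\Theta(t)>\delta\},\qquad
J_{\rm mid}:=\bigcup_{s\in[t_1,t_3],\ \Theta(s)=\delta}[s-1,s+1].
\]
By Lemma~\ref{unit}, $\Theta>\delta'$ and $\|\psi\|_{2_*}\ge c_0$ on
$J_{\rm mid}$. For $\nu<\delta'$ we thus have $J_{\rm mid}\subset(t_1,t_3)$.
Also $|J_{\rm mid}|\ge2$.

Each component $(s,s')$ of $J_{\rm far}$ has length less than $T_2$. Otherwise
Proposition~\ref{long}, applied from time $s$, would give
$\|\psi\|_{Z([s',s'+1])}\le C_1\eta<c_0$, although
$[s',s'+1]\subset J_{\rm mid}$. The component meets $J_{\rm mid}$ in a set of
measure at least $\min\{1,s'-s\}$. Hence
\begin{equation}\label{measure}
|J_{\rm far}|\le T_2|J_{\rm mid}| .
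\end{equation}

Let $V:=V_{R,n}$ with $R:=\nu^{-1/2}$ and $n:=\lfloor\log_2R\rfloor$. Then
$n\to\infty$ as $\nu\to0$, and $2^nR\le\nu^{-1}$. At times when
$\nu\le\Theta\le\delta$, \eqref{tail1} gives
\[
\iint_{|x-y|\ge R}\fe(x)\fe(y)\lesssim\Theta^2+\nu\lesssim\Theta .
\]
Since $\|\psi\|_{2_*}\ge c_0$ at these times, \eqref{mor} gives $V'\ge0$ there
once $n$ is large. Moreover, $V'\ge c\delta'-C/n$ on $J_{\rm mid}$ and
$V'\ge-C/n$ on $J_{\rm far}$. By \eqref{measure}, for small $\nu$,
\[
V(t_3)-V(t_1)\ge\Big(c\delta'-\frac{C(1+T_2)}n\Big)|J_{\rm mid}|\ge c\delta' .
\]
On the other hand, \eqref{Vbound}, the triangle inequality and \eqref{tail2}
show that $V(t_1)$ and $V(t_3)$ tend to zero with $\nu$, uniformly in $\psi$.
This is a contradiction.
\end{proof}

On the other side we use the radial virial argument of Ogawa and Tsutsumi
\cite{OT}, as in \cite{NS}.

\begin{proposition}\label{radial}
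Let $\delta>0$. If $\nu>0$ is sufficiently small, then every radial solution in
$\cN(\nu^2)$ has the following properties.

\noindent{\rm(i)} There are no times $t_1<t_2<t_3$ with $\Theta(t_1)\ge-\nu$,
$\Theta(t_2)\le-\delta$ and $\Theta(t_3)\ge-\nu$.

\noindent{\rm(ii)} If $\Theta(t)\le-\nu$ for all $t$ near $T_{\max}$, then
$T_{\max}<\infty$.
\end{proposition}

\begin{proof}[Proof of Proposition \ref{radial}]
Take a smooth radial $\varphi\ge0$ with $D^2\varphi\le\mathrm{Id}$ that equals
$|x|^2/2$ for $|x|\le1$ and is constant for large $|x|$. Put $R:=1/\nu$ and
$y(t):=\int R^2\varphi(x/R)\rho\,dx$. By \eqref{laws},
\[
|y'|\lesssim\int\min\{|x|,R\}|j|,\qquad
y''\le4\cK(\psi)+CR^{-2}+C\int_{|x|\ge R}P(|\psi|).
\]
For $p\in\{p_1,2^*-1\}$, the radial Sobolev inequality gives
\[
\int_{|x|\ge R}|\psi|^{p+1}
\lesssim R^{-\frac{(d-1)(p-1)}2}\|\nabla\psi\|_2^{\frac{p-1}2}
\lesssim R^{-4/3}(1+\|\nabla\psi\|_2^2).
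\]
By \eqref{Imono}, $\|\nabla\psi\|_2^2=2\cH(\psi)+2\int G(|\psi|)\lesssim1+|\Theta|$.
When $\Theta\le-\nu$ and $\nu$ is small, \eqref{KTheta} gives $\cK\le\Theta$,
and so
\[
y''\le4\Theta+C\nu^{1/3}|\Theta|\le\Theta .
\]
Since $y\ge0$, this proves (ii). In (i) we may assume that
$\Theta(t_1)=\Theta(t_3)=-\nu$ and $\Theta\le-\nu$ in between.
Lemma~\ref{unit}(iii) at $t_2$ then gives $y'(t_3)-y'(t_1)\le-2\delta'$. For
small $\nu$ this contradicts \eqref{tail2}.
\end{proof}

\subsection{Completion of the proof of Theorem \ref{thm2}}
By \eqref{near}, we can choose $\delta\le\delta_0$ so that $u\in\cN(\delta)$ and
$|\Theta(u)|\le\delta$ imply $\dist(u,\cG_M)<r$. Take $\nu$ as in
Propositions~\ref{onepass} and \ref{radial}, so small that
$\varepsilon:=\nu^2<\min\{\delta/2,e_*-e_M\}$. By Lemma~\ref{unit}(ii), a
solution with $|\Theta|\le\delta$ near $T_{\max}$ is $r$-trapped forward. By
Theorem~\ref{thm1}, a solution with $\Theta>\nu$ near $T_{\max}$ scatters
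forward.

(i) By Theorem~\ref{thm1}, we may assume that $\cH(\psi)\ge e_M$. By
\eqref{KTheta}, $\Theta(t_0)\ge-\varepsilon$, so the choice of $\delta$ forces
$\Theta(t_0)>\delta$. By Proposition~\ref{onepass}, $\Theta>\nu$ on at least
one of $(T_{\min},t_0]$ and $[t_0,T_{\max})$. If $\cK(\psi(t_1))\le\nu$, then
$\Theta(t_1)\le\nu$, so it must be the second.

(ii) By \eqref{KTheta}, $\Theta\ge-\delta$ near $T_{\max}$. If $\psi$ does not
scatter forward, then $\Theta\le\nu$ at times arbitrarily close to $T_{\max}$.
Proposition~\ref{onepass} then gives $\Theta<\delta$ near $T_{\max}$.

(iii) Suppose that $T_{\max}=\infty$ and that $\psi$ does not scatter forward.
By Proposition~\ref{radial}(ii) and continuity, $|\Theta|\le\nu$ at arbitrarily
large times. Propositions~\ref{onepass} and \ref{radial}(i) give
$|\Theta|<\delta$ for all large $t$. \qed

\section{Threshold solutions}\label{s7}
\subsection{The linearized flow}
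Fix $Q\in\cG_M^0$ and put $\omega:=\omega_Q$. In this section constants may
depend on $Q$. The operator $\cL:=\cH''(Q)+\omega$ acts by
$\cL(v_1+iv_2)=L_+v_1+iL_-v_2$, where
\[
L_+:=-\Delta+\omega-g'(Q),\qquad L_-:=-\Delta+\omega-g(Q)/Q .
\]
The potentials are bounded and vanish at infinity. Since $Q>0$, the operator
$L_-$ is nonnegative, with kernel $\R Q$ and a spectral gap. We also have
\begin{equation}\label{garding}
\la\cL v,v\ra\ge c\|v\|_{H^1}^2-C\|v\|_{H^{-1}}^2 .
\end{equation}
The operator $\cA:=-i\cL$, with domain $H^2$, generates a group on $L^2$. The
group acts on $H^2$, and so on $H^1$. It preserves $\la\cL v,v\ra$,
$\la iv,w\ra$ and $\la v,Q\ra$. We make no assumption on the kernel of $L_+$.
Part (i) of the next lemma is the classical construction of an unstable mode
(cf.\ \cite{Gr,DR1}).

\begin{lemma}\label{linear}
{\rm(i)} There are $\mu>0$ and real $a,b\in H^2$ such that $Y_\pm:=a\pm ib$
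satisfy $\cA Y_\pm=\pm\mu Y_\pm$. Moreover, $\la a,Q\ra=0$, $\la\cL a,a\ra<0$,
$\la\cK'(Q),a\ra\ne0$ and $\la Y_-,iY_+\ra\ne0$.

\noindent{\rm(ii)} The projection
$\Pi v:=\frac{\la v,iY_+\ra}{\la Y_-,iY_+\ra}Y_-$ commutes with $e^{t\cA}$, and
\[
\|e^{-t\cA}(1-\Pi)\|_{L^2\to L^2}\lesssim(1+t)^3\qquad(t\ge0).
\]
\end{lemma}

\begin{proof}[Proof of Lemma \ref{linear}]
(i) By \eqref{k}, $\cH(T_\lambda Q)\le\cH(Q)-c(\lambda-1)^2$ near $\lambda=1$.
Hence $h:=\partial_\lambda T_\lambda Q|_{\lambda=1}\in H^1$ satisfies
$\la h,Q\ra=0$ and $\la L_+h,h\ra<0$. On $Q^\perp$ we have
$\la L_-^{-1}v,v\ra\sim\|v\|_{H^{-1}}^2$ for real $v$. By \eqref{garding},
\[
-\mu^2:=\inf\big\{\la L_+v,v\ra: v\in H^1\text{ real},\ v\perp Q,\
\la L_-^{-1}v,v\ra=1\big\}
\]
is therefore finite and negative, and minimizing sequences are bounded in $H^1$.
A weak limit $a$ has $\la L_+a,a\ra\le-\mu^2$ and $\la L_-^{-1}a,a\ra\le1$, so
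it is a minimizer. Thus $L_+a+\mu^2L_-^{-1}a\in\R Q$. Put $b:=-L_+a/\mu$. Then
$L_-b=\mu a$, which gives the eigenvalue equations, and
$\la Y_-,iY_+\ra=-2\la a,b\ra=-2\mu$.

Expanding \eqref{penalty} along $\gamma_{Q,v}$ gives
\begin{equation}\label{index}
\la\cL v,v\ra+C\la\cK'(Q),v\ra^2\ge0\qquad(v\in H^1,\ v\perp Q).
\end{equation}
In particular, $\la\cK'(Q),a\ra\ne0$.

(ii) Note that $\cL Y_\pm=\pm\mu iY_\pm$. Let $\Pi_c$ be the projection onto
$\{v:\la v,iY_\pm\ra=0\}$ along the span of $Y_\pm$. Both $\Pi$ and $\Pi_c$
commute with the group, since it preserves $\la iv,w\ra$. As $Y_+$ decays
backward in time, it suffices to bound $e^{t\cA}\Pi_c$.

The space $X_0:=\Pi_cH^1\cap Q^\perp$ is invariant and $\cL$-orthogonal to
$Y_\pm$, hence to $a$. By \eqref{index}, $\cL$ is not negative definite on any
plane in $Q^\perp$. Therefore $\cL\ge0$ on $X_0$.

Let $v(t)=v_1+iv_2=e^{t\cA}v(0)$, with $v(0)\in X_0$ and $\|v(0)\|_{H^1}\le1$.
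For $h\in H^1\cap Q^\perp$ we have $\Pi_ch\in X_0$. The Cauchy--Schwarz
inequality on $X_0$ and the conservation of $\la\cL v,v\ra$ give
\[
|\la\cL v,h\ra|=|\la\cL v,\Pi_ch\ra|\lesssim\|h\|_{H^1}.
\]
Taking $h$ purely imaginary, we get $\|L_-v_2\|_{H^{-1}}\lesssim1$. Since
$\partial_tv_1=L_-v_2$, we have $\|v_1\|_{H^{-1}}\lesssim1+|t|$. The same bound
holds in $H^1$, by \eqref{garding} and
$\la L_+v_1,v_1\ra\le\la\cL v,v\ra\lesssim1$. Next,
$\partial_tv_2=-L_+v_1$ gives $\|v_2\|_{H^{-1}}\lesssim(1+|t|)^2$. This too
holds in $H^1$, by the bound on $L_-v_2$.

The space $\Pi_cH^1$ is spanned by $X_0$ and $\phi:=\Pi_cQ$, and
$e^{\pm\cA}\phi-\phi\in X_0$. Summing over integer times gives
$\|e^{t\cA}\Pi_c\|_{H^1\to H^1}\lesssim(1+|t|)^3$. The identity
$\la ie^{t\cA}\Pi_cv,w\ra=\la iv,e^{-t\cA}\Pi_cw\ra$ gives the same bound on
$H^{-1}$, and interpolation gives it on $L^2$.
\end{proof}

\subsection{Dynamics near a ground state}
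For a solution $\psi$ of mass $M$ put
\begin{equation}\label{gauge}
\theta(t):=\int_0^t\Omega(\psi(s))\,ds,\qquad u(t):=e^{-i\theta(t)}\psi(t),
\qquad N(t):=N(u(t)).
\end{equation}
Then $i\partial_tu=\cR(u)$, so $N(t)$ is the speed of $u$ in $H^{-1}$.

\begin{lemma}\label{hyperbolic}
There is $r_0>0$ with the following property. If $\psi\in\cN(0)$ and
$\|u(t)-Q\|_{H^1}\le r_0$ on $[0,T]$, then for $0\le s\le t\le T$,
\begin{align}
\label{h0} e_M-\cH(\psi)&\lesssim N(t)^2,\\
\label{h1} \|u(t)-u(s)\|_{H^1}&\lesssim N(s)+N(t)+\int_s^tN,\\
\label{h2} N(t)&\lesssim e^{-\mu t/2}N(0)+e^{-\mu(T-t)/2}N(T).
\end{align}
If $u(0)$ is real, the first term on the right of \eqref{h2} can be omitted.
\end{lemma}

\begin{proof}[Proof of Lemma \ref{hyperbolic}]
By Lemma~\ref{linear}(i) and continuity, there are $s_0,c>0$ such that the
following holds for all $v$ near $Q$ with $\cM(v)=M$. The function
$s\mapsto\cH(\gamma_{v,a}(s))$ has second derivative at most $-c$ on
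$[-s_0,s_0]$, and the numbers $\cK(\gamma_{v,a}(\pm s_0))$ have opposite signs.
The curve therefore meets $\{\cK=0\}$, and
\[
e_M\le\max_{|s|\le s_0}\cH(\gamma_{v,a}(s))\le\cH(v)+\frac1{2c}\la\cR(v),a\ra^2 .
\]
This proves \eqref{h0}. Lemma~\ref{glaeser} and $\cH(\psi)\le e_M$ also give
$N(t)\lesssim|\la\cR(u(t)),a\ra|$. Consequently
\[
N(t)\sim\alpha(t):=\max_\pm|\alpha_\pm(t)|,\qquad
\text{where }\alpha_\pm(t):=\la\cR(u(t)),Y_\mp\ra .
\]

Below, $o(1)$ refers to $r_0\to0$. Put $w:=u(t)-u(s)=-i\int_s^t\cR(u)$. Since
$\cR$ is $C^1$,
\begin{equation}\label{diff}
\cR(u(t))-\cR(u(s))=\cL w+\la\Omega'(Q),w\ra Q+o(1)\|w\|_{H^1}
\qquad\text{in }H^{-1}.
\end{equation}
Pairing with $w$ and using \eqref{garding}, we obtain
$\|w\|_{H^1}\lesssim N(s)+N(t)+\|w\|_{H^{-1}}$. This gives \eqref{h1}.

Now pair \eqref{diff} with $Y_\mp$, which is orthogonal to $Q$. For
$0\le t-s\le1$, we get from \eqref{h1}
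\[
\alpha_\pm(t)-\alpha_\pm(s)=\pm\mu\int_s^t\alpha_\pm+o(1)\sup_{[s,t]}\alpha .
\]
By Gronwall's inequality,
$\alpha_\pm(t)=e^{\pm\mu(t-s)}\alpha_\pm(s)+o(1)\alpha(s)$. In particular,
$\alpha(t)\sim\alpha(s)$.

Call an integer $k\in[0,T]$ expanding if $|\alpha_+(k)|\ge|\alpha_-(k)|$. Let
$k+1\le T$. If $k$ is expanding, then so is $k+1$, and
$\alpha(k+1)\ge e^{\mu/2}\alpha(k)$. If $k+1$ is not expanding, then neither is
$k$, and $\alpha(k+1)\le e^{-\mu/2}\alpha(k)$. This proves \eqref{h2}. If $u(0)$
is real, then $\alpha_+(0)=\alpha_-(0)$, so every $k$ is expanding.
\end{proof}

\begin{proposition}\label{converge}
Let $\psi$ have mass $M$ and energy $e_M$. Suppose that $T_{\max}=\infty$ and
that $\Theta(t)\to0$ as $t\to\infty$. Then there is $\widetilde Q\in\cG_M$ such
that $e^{-i\omega_{\widetilde Q}t}\psi(t)\to\widetilde Q$ exponentially in $H^1$.
\end{proposition}

\begin{proof}[Proof of Proposition \ref{converge}]
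By \eqref{near}, $\dist(\psi(t),\cG_M)\to0$, and so $N(t)\to0$. Along a sequence
of times, $\psi$ converges to some $Q\in\cG_M^0$ up to phases and translations.
After applying symmetries we may thus assume that
$\|\psi(0)-Q\|_{H^1}+\sup_{t\ge0}N(t)\le r$, with $r\ll r_0$.

As long as $\|u-Q\|_{H^1}\le r_0$, the estimates \eqref{h1} and \eqref{h2} give
$\|u-Q\|_{H^1}\lesssim r$. So this bound holds for all $t\ge0$. Letting
$T\to\infty$ in \eqref{h2}, we get $N(t)\lesssim e^{-\mu t/2}$. By \eqref{h1},
$u(t)$ converges exponentially in $H^1$ to some $Q_\infty\in\cG_M$. Then
$\theta'(t)\to\omega_{Q_\infty}$ exponentially, so
$\theta(t)-\omega_{Q_\infty}t$ converges exponentially as well.
\end{proof}

\subsection{The special solutions}

\begin{proposition}\label{special}
Let $Q\in\cG_M^0$. Consider the solutions $\psi\ne e^{i\omega t}Q$ for which
$e^{-i\omega t}\psi(t)\to Q$ exponentially in $H^1$ as $t\to\infty$. Up to the
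shifts $\psi\mapsto e^{-i\omega s}\psi(\cdot+s)$, there are exactly two of them.
Both are radial. One, $Q^-$, has $\cK>0$, and the other, $Q^+$, has $\cK<0$.
\end{proposition}

\begin{proof}[Proof of Proposition \ref{special}]
Such solutions have mass $M$ and energy $e_M$. At this level $\cK$ vanishes only
on $\cG_M$, so its sign is constant along each solution.

\emph{Existence.} Let $\lambda_n\to1$ strictly from one side, and let $\psi_n$
be the solution with datum $T_{\lambda_n}Q$. Then $\cH(\psi_n)<e_M$, and
$\cK(\psi_n(t))$ keeps the sign of $1-\lambda_n$. Define $\theta_n$, $u_n$ and
$N_n$ by \eqref{gauge}. By \eqref{h0}, $N_n(0)>0$; also $N_n(0)\to0$.

Fix $0<r\ll r_0$. Let $T_n$ be the supremum of the times $T$ such that
$\|u_n-Q\|_{H^1}\le r_0$ and $N_n\le r$ on $[0,T]$. The data are real, so for
$0\le t\le T<T_n$ Lemma~\ref{hyperbolic} gives
\begin{equation}\label{exit}
N_n(t)\lesssim re^{-\mu(T-t)/2},\qquad
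\|u_n(t)-Q\|_{H^1}\lesssim re^{-\mu(T-t)/2}+o_n(1).
\end{equation}
The first bound at $t=0$ shows that $T_n<\infty$. The second bound and
Lemma~\ref{unit}(i) show that $\psi_n$ continues beyond $T_n$ and that
$N_n(T_n)=r$. By continuous dependence, $T_n\to\infty$.

Put $\Psi_n(t):=e^{-i\theta_n(T_n)}\psi_n(T_n+t)$ on $[-T_n,0]$. By
Lemma~\ref{unit}(i), $\la\nabla\ra\Psi_n$ is bounded in $S$ on unit intervals,
and $\partial_t\Psi_n$ is bounded in $H^{-1}$. A subsequence therefore converges
weakly in $H^1$, for each $t\le0$, to a radial function $\Psi(t)$. The limit
solves \eqref{NLS} in distributions and inherits the Strichartz bounds, so it is
a solution in the sense of Theorem~\ref{lwp}.

By \eqref{exit}, $|\theta_n'(T_n+t)-\omega|\lesssim e^{\mu t/2}+o_n(1)$. Along a
further subsequence, $\theta_n(T_n+t)-\theta_n(T_n)$ converges locally uniformly
to a function of the form $\omega t+\beta+O(e^{\mu t/2})$. Hence
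\[
\|\Psi(t)-e^{i(\omega t+\beta)}Q\|_{H^1}\lesssim e^{\mu t/2}\qquad(t\le0).
\]
So $\Psi$ has mass $M$ and energy $e_M$. In particular,
$v_n:=\Psi_n(0)-\Psi(0)$ tends to zero in $L^2$. Both $\Psi_n(0)$ and $\Psi(0)$
lie near $Q$. Taylor's formula, \eqref{garding} and $v_n\rightharpoonup0$ give
\[
0\ge\cH(\Psi_n(0))-\cH(\Psi(0))\ge c\|v_n\|_{H^1}^2-o_n(1).
\]
Thus $v_n\to0$ in $H^1$, and $N(\Psi(0))=r$. It follows that
$\Psi(0)\notin\cG_M$. So $\cK(\Psi(0))$ is nonzero and has the sign of
$1-\lambda_n$. The two choices of side give $Q^\mp(t):=e^{i\beta}\overline{\Psi(-t)}$.

\emph{Uniqueness.} Let $u_1$ and $u_2$ be of the form $e^{-i\omega t}\psi(t)$,
each converging exponentially to $Q$. We allow the constant $Q$. We claim that
if $s_1$ and $s_2$ are large, then
\begin{equation}\label{claim}
\Pi\big(u_1(s_1)-u_2(s_2)\big)=0\quad\Longrightarrow\quad u_1(s_1)=u_2(s_2).
\end{equation}
The difference $w(t):=u_1(s_1+t)-u_2(s_2+t)$ solves $\partial_tw=\cA w+iUw$, with
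\[
U:=\int_0^1\big\{Dg\big(u_2(s_2+\cdot)+\tau w\big)-Dg(Q)\big\}\,d\tau .
\]
The map $Dg:X\to L^{(d+2)/2}_{t,x}$ is continuous. By Lemma~\ref{unit}(i), the
norm of $U$ in $L^{(d+2)/2}([k,k+1]\times\R^d)$ is therefore $o(1)$ as
$s_1,s_2\to\infty$, uniformly in $k\ge0$. By \eqref{duhamel},
\[
w(k+1)=e^{\cA}w(k)+z_k,\qquad\|z_k\|_2\le o(1)\|w(k)\|_2 .
\]
Fix $\kappa\in(0,\mu)$ below the two rates of convergence, so that
$D:=\sup_ke^{\kappa k}\|w(k)\|_2<\infty$. If $\Pi w(0)=0$, then
Lemma~\ref{linear}(ii) gives
\[
w(k)=\sum_{0\le l<k}e^{-\mu(k-1-l)}\Pi z_l-\sum_{l\ge k}e^{(k-1-l)\cA}(1-\Pi)z_l ,
\]
and hence $D\le o(1)D$. This proves \eqref{claim}.

Take $u_2\equiv Q$ in \eqref{claim}. If $u_1\not\equiv Q$, the real function
$\la u_1(t)-Q,iY_+\ra$ then has no zeros for large $t$, and it tends to zero. If
two solutions give the same eventual sign, these functions take equal values at
arbitrarily large times $s_1$ and $s_2$. By \eqref{claim}, the two solutions
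differ by a shift. So there are at most two classes.
\end{proof}

\subsection{Completion of the proof of Theorem \ref{thm3}}
Let $\psi$ have mass $M$ and energy $e_M$. Then $\cK=2\Theta$ has constant sign,
and (ii) is immediate. We show that $\Theta(t)\to0$ as $t\to\infty$ in each of
the following cases.

(a) \emph{$\cK>0$ and $\psi$ does not scatter forward.} The solution is global
by Proposition~\ref{uniform}, and $\liminf_{t\to\infty}\Theta(t)=0$ by
Theorem~\ref{thm1}. Proposition~\ref{onepass}, applied for every $\delta$, gives
$\Theta(t)\to0$.

(b) \emph{$\cK<0$, $\psi$ is radial and $T_{\max}=\infty$.}
Proposition~\ref{radial}(ii) gives $\limsup_{t\to\infty}\Theta(t)=0$. Then
Proposition~\ref{radial}(i) gives $\Theta(t)\to0$.

(c) \emph{$\cK<0$, $|x|\psi(0)\in L^2$ and $T_{\max}=\infty$.} As in \cite{DR1},
the variance $y:=\|x\psi\|_2^2$ is positive and satisfies $y''=16\Theta<0$.
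Hence $y'>0$ and $\int_0^\infty|\Theta|\,dt<\infty$. Lemma~\ref{unit}(iii) gives
$\Theta(t)\to0$.

In each case, Propositions~\ref{converge} and \ref{special} identify $\psi$, up
to symmetries, with $Q^-$ or $Q^+$ according to the sign of $\cK$. Together with
time reversal, this proves (i) and (iii).

Finally, suppose that $Q^-$ does not scatter backward, or that $Q^+$ has
$T_{\min}=-\infty$. By (a) or (b), applied to the reversed solution, $\Theta$
then tends to zero in both time directions. Since $\Theta(0)\ne0$, this
contradicts Proposition~\ref{onepass} or Proposition~\ref{radial}(i). \qed

\end{document}
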